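# Online Batching with Lookahead: A Tight Smoothed Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server processes jobs in batches of size at most $C$, takes time $s$ per batch, and sees arrivals $L$ time units ahead. The objective is total flow time. Christou et al. showed that no finite window approaches the offline optimum under adversarial arrivals, while stable Poisson arrivals allow exponential convergence. Real traffic fits neither model.

We show that a little independent noise is all that lookahead needs. Let an adversary choose any arrival sequence, and delete each job independently with probability $p\le 1/2$. For every $C\ge2$, the optimal smoothed competitive ratio is
$$1+\Theta\big(\min\{1,\ Cs/(pL)\}\big),$$
and the optimal regret per job is $\Theta\big(s\min\{1,\sqrt{Cs/(pL)}\}\big)$, with absolute constants. One scheduler attains both bounds without knowing $p$ or the adversary's sequence. The upper bounds extend to several servers and to Poisson arrivals of arbitrary time-varying intensity, including overload.

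For homogeneous Poisson arrivals at load $\rho\in[1/2,1)$, the optimal regret per job is $\Theta(s\sqrt{s/L})\,e^{-\Theta((1-\rho)^2L/s)}$, with constants depending only on $C$. The window needed for a given accuracy therefore stays bounded in heavy traffic.

## 1 Introduction

An inference server must repeatedly decide whether to launch a partial batch or wait for more requests. Christou, Chen, Sharma, Akella, Chawla and Shakkottai [6] asked how much a window of future arrivals helps with this decision. Under adversarial arrivals, they proved that the competitive ratio stays bounded away from $1$ for every finite capacity $C\ge2$ and every finite window. Under Poisson arrivals of rate $\lambda$ and load $\rho=\lambda s/C<1$, they proved that the gap to the offline optimum decays exponentially in $L$. On production traces, they found short windows to be nearly optimal.

The Poisson theorem only partly explains these experiments. Its proof needs the system to empty and regenerate inside the window. This fails under overload, and it is rare when the load is high or batches are large. For $\rho\ge1/2$, the exponent obtained in [6] is at most $e^{-\Omega(C)}(1-\rho)^2L/s$. Which property of the input makes lookahead work, and how long must the window be?

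We show that neither stationarity nor stability is needed. The obstacle is a coincidence: after a long busy stretch, the backlog drains to almost exactly zero just as another long busy stretch begins. An adversary can arrange this, but independent noise makes it unlikely.

**Our Results.** The *regret* of a scheduler is its total flow time minus that of the offline optimum. Our first result bounds regret on every input.

**Informal Theorem 1.1 (Arbitrary arrivals).** There is a randomized $L$-lookahead scheduler whose expected regret is $O(s)\sum_j\min\{1,(s+\Delta_j)/L\}$. Here $\Delta_j$ is the time between the first and last of the nearly tied bottlenecks that determine the delay of job $j$ (Theorem 2.5).

It follows that lookahead closes the gap for every stable stationary ergodic input (Corollary 2.6). Our main result determines the value of lookahead on noisy adversarial inputs.

**Informal Theorem 1.2 (Smoothed arrivals).** Suppose each job of an adversarial sequence is deleted independently with probability $p\le1/2$, and put $\xi=\min\{1,Cs/(pL)\}$. The same scheduler has regret $O(s\sqrt\xi)$ per job, and its expected cost is within a factor $1+O(\xi)$ of the expected optimum (Theorem 3.1). Both bounds are tight for all $C\ge2$, $p$ and $L$ (Theorem 3.4).

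A fully loaded window contains $CL/s$ jobs, so its job count fluctuates by about $\sqrt{pCL/s}$. The theorem says that lookahead starts to close the gap exactly when this fluctuation exceeds one batch. With $m$ servers, the upper bounds hold with $mC$ in place of $C$.

Finally, we sharpen the Poisson theorem of [6] so that it is tight uniformly in the load.

**Informal Theorem 1.3 (Poisson arrivals).** For fixed $C\ge2$, all $\rho\in[1/2,1)$ and all $L\ge s$, the optimal regret per job is $\Theta(s\sqrt{s/L})\,e^{-\Theta((1-\rho)^2L/s)}$ (Theorem 4.1).

**Our Techniques.** We replace regeneration by *splicing*. Once the input has supplied a constant amount of spare capacity, a scheduler can join any other schedule, even if the system never empties. Our scheduler uses this to move between plans that are each optimal for one group of jobs.

The remaining loss comes from distant near-maximizers of the workload path. Under noise, this path is a random walk plus an adversarial drift. We bound the probability of two distant near-maximizers uniformly over the drift and the length of the walk. A direct union bound grows with that length, so we use a multiscale resampling argument.

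### 1.1 Related Work

The model is that of [6], from which we take three ideas: randomly shifted phases, the choice between an early partial batch and a late full batch in lower bounds, and the decomposition of Poisson inputs into cycles. Shifted planning windows also appear in online optimization with switching costs [10]. Batching without lookahead is studied in [8, 9].

Smoothed analysis is due to Spielman and Teng [13]. It has been applied to online flow-time scheduling [1] and to online metric problems [7]. Future information in queues has been studied for admission control [4, 12, 15]. In the model of [12, 15], the required window grows without bound in heavy traffic.

Our probabilistic lemma is related to winner-gap bounds [2] and to estimates for near-maximizers of locally Brownian processes [5]. For Gaussian processes, Belloni, Fang and Shen [3] study the difference of two maxima, and Ota [11] studies near-maximizers under a deterministic drift. We need a bound for Bernoulli steps that does not depend on the horizon, and we prove it directly.

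## 2 The Adversarial Batching Model

We scale time so that $s=1$. An instance $I$ consists of release times $0\le r_1\le\dots\le r_n$. There are $m$ identical servers, and we write $B=mC$. A batch started at time $t$ contains at most $C$ released jobs and occupies one server during $[t,t+1)$. The model of [6] has $m=1$.

If job $j$ starts at time $\sigma_j$, the total flow time is $\sum_j(\sigma_j+1-r_j)$. Its minimum is $\mathrm{Opt}(I)$. Sorting the start times preserves feasibility and cost, so we always assume that jobs start in index order. At time $t$, an $L$-lookahead scheduler knows all releases up to $t+L$. The *greedy* scheduler starts as large a batch as possible whenever a server is free and a job is waiting.

### 2.1 Structural Properties of Schedules

Set $M_0=-\infty$ and define
$$x_j=r_j-\frac jB,\qquad M_j=\max_{i\le j}x_i,\qquad \varphi_j=M_j+\frac jB,\qquad W_j=\varphi_j-r_j .$$
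Then $\varphi_j$ and $W_j$ are the start time and waiting time of job $j$ in the *reference queue*, which serves jobs one at a time in time $1/B$ each.

At most $B$ jobs run at once, so every schedule satisfies $\sigma_{j+B}\ge\sigma_j+1$. Hence $\sigma_j\ge r_i+\lfloor(j-i)/B\rfloor$ for all $i\le j$, which gives
$$\sigma_j>\varphi_j-1\qquad\text{and}\qquad \mathrm{Opt}(I)\ge\sum_j\max\{1,W_j\}.\tag{1}$$

A schedule is *regular* if $\sigma_j\le\varphi_j+3$ for all $j$. A *state* $(i,t)$ means that jobs $1,\dots,i$ have been served and all servers are available from time $t$. Its *lag* is $t-i/B$. The initial state is $(0,-\infty)$.

**Lemma 2.1 (Regularization).** Any schedule that starts from a state of lag $\mu$ can be modified, without delaying any job, so that $\sigma_j\le\max\{\varphi_j,\mu+j/B\}+3$ for all its jobs. Greedy satisfies the same bound. In particular, some optimal schedule is regular.

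The next lemma lets a scheduler join another schedule once $M$ has risen above its lag.

**Lemma 2.2 (Splicing).** Let $S$ be a schedule of jobs $1,\dots,i'$, and let $(i,t)$ be a state of lag $\mu$. Suppose $g\in(i,i']$ satisfies $M_g>M_i$ and $M_g\ge\mu+1$. Then jobs $i+1,\dots,i'$ can be scheduled from $(i,t)$ so that the bound of Lemma 2.1 holds and every job $j\ge g$ starts no later than in $S$.

During a busy stretch, a schedule can be continued periodically.

**Lemma 2.3 (Extension).** Let $z\ge b+B$, and suppose $M_j=M_b$ and $W_j\ge2$ for $b<j\le z$. Given a schedule of jobs $1,\dots,b+B$, keep the batches that precede the batch of job $b+1$. Serve the remaining jobs through $z$ in batches that are full except possibly the last. Start each as soon as a server is free, but not before $\sigma_{b+1}$. The result is feasible, delays no job, and satisfies $\sigma_{j+B}=\sigma_j+1$ for $b<j\le z-B$.

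The three lemmas are proved in Appendices A.1–A.3.

### 2.2 A Scheduler with an Instance-wise Guarantee

**Definition 2.4 (Peaks).** A job $i\le j$ is a *peak for $j$* if $x_i\ge M_j-9$. Let $a_j$ and $b_j$ be the first and last peaks for $j$, and let $\Delta_j=r_{b_j}-r_{a_j}$.

Our scheduler, PeakSplice, runs greedy if $L<2$. Otherwise it sets $H=\lfloor L/2\rfloor$, draws $\theta$ uniformly from $[0,H)$, and puts $T_k=\theta+kH$ for $k\in\mathbb Z$. *Phase $k$* is the interval $[T_k,T_{k+1})$.

Let $e^-$ and $e$ be the numbers of jobs released before $T_k$ and before $T_{k+1}$. The phase is *active* if $M_e>M_{e^-}+9$. For an active phase:

- let $g$ be the first job with $M_g>M_{e^-}+9$;
- let $a=a_e$ and $b=b_e$;
- let $z\ge e$ be the largest index such that $x_j<M_e-9$ for all $j\in(b,z]$.

The jobs in $(b,z]$ form the *tail* of the phase. The tail is *long* if $z-b\ge BH$, and *short* otherwise. A phase with a short tail has one *block* of jobs, $[g,z]$. A phase with a long tail has the block $[g,a-1]$, if this is nonempty, followed by the block $[b+1,b+B]$.

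The *plan* of a block is a schedule of all jobs through the end of the block that minimizes the sum of start times of the block's jobs. By Lemma 2.1, we choose it to be regular.

**Algorithm 1 (PeakSplice).** Begin in the initial state and process the blocks in order. For a block of phase $k$:

1. Run greedy from the current state for as long as it starts batches before $T_k$.
2. Schedule the remaining jobs through the end of the block by splicing into its plan (Lemma 2.2, applied at the block's first job).
3. If the block begins a long tail, replace that schedule by its extension through job $z$ (Lemma 2.3).

After a step that serves jobs, the state becomes $(i,\sigma_i+1)$, where $i$ is the last job served. After the last block, run greedy.

**Theorem 2.5.** PeakSplice can be implemented with lookahead $L$. It starts every job $j$ by time $\varphi_j+11$, and on every instance
$$\mathrm E[\mathrm{PeakSplice}(I)]\le\mathrm{Opt}(I)+O(1)\sum_{j}\min\Big\{1,\frac{1+\Delta_j}{L}\Big\}.$$
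The constant is absolute.

Each block is served at least as well as in the optimum. For a long tail, optimizing the first $B$ jobs also optimizes every later group of $B$ jobs, so the length of the tail need not be known. The other jobs lose $O(1)$ each, and their number is controlled by the $\Delta_j$. The proof is in Appendix A.4.

**Corollary 2.6.** If the interarrival times are stationary and ergodic with mean greater than $1/B$, the expected regret per job tends to $0$ as $L\to\infty$, uniformly in $n$.

*Proof.* Extend the arrivals to a two-sided stationary sequence. By the ergodic theorem, $x_j-x_i\to\infty$ as $i\to-\infty$. Hence $r_j-\min\{r_i:i\le j,\ x_i\ge x_j-9\}$ is almost surely finite. It bounds $\Delta_j$, and its law does not depend on $j$. Apply dominated convergence. ∎

## 3 The Smoothed Batching Model

An adversary fixes a *base instance*. Each base job is then deleted independently with probability $p\in(0,1/2]$, and the remaining jobs form $I$. The scheduler sees only $I$, through its lookahead window. Put
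$$\xi=\min\Big\{1,\frac{B}{pL}\Big\}.$$
All constants in this section are absolute.

### 3.1 Schedulers with Lookahead

**Theorem 3.1.** For every base instance,
$$\mathrm E[\mathrm{PeakSplice}(I)-\mathrm{Opt}(I)]\le O(1)\cdot\min\Big\{\sqrt\xi\ \mathrm E|I|,\ \ \xi\ \mathrm E[\mathrm{Opt}(I)]\Big\}.$$

The main ingredient is the following lemma. Let $\eta_1,\eta_2,\dots$ be independent Bernoulli$(p)$ variables. Call $\eta_i-p$ the $i$th *step*, and let $Z_u=\sum_{i\le u}(\eta_i-p)$.

**Lemma 3.2 (Twin peaks).** Let $f:\{0,\dots,n\}\to\mathbb R$ be arbitrary, let $X_u=f(u)+Z_u$, and let $h\ge1$. Let $D$ be the diameter of $\{u:X_u\ge\max X-h\}$. For every $d>0$,
$$\Pr[D\ge d]=O\big(h/\sqrt{pd}\big).$$
More generally, $\Pr[D\ge d,\ \mathcal E]=O(h/\sqrt{pd})\Pr[\mathcal E]$ for every event $\mathcal E$ determined by the odd steps alone or by the even steps alone.

Integrating this tail bound gives the first bound of Theorem 3.1. For the second, we show that inputs that allow distant peaks also force long queues on the optimum. The proofs are in Appendices B.1 and B.2.

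**Corollary 3.3.** Theorem 3.1 holds with $p=1/2$ for Poisson arrivals with any finite intensity measure, which may itself be random with finite mean. It also holds when each job of an adversarial stream is received independently with probability at most $1/2$.

*Proof.* Each of these inputs is obtained by deleting jobs with probability $1/2$ from a random base instance of twice the intensity. Condition on that base instance. ∎

The first case includes Markov-modulated and overloaded traffic. The second describes a server behind a random load balancer. In both, a window of length $O(B/\varepsilon)$ gives ratio $1+\varepsilon$.

### 3.2 A Matching Lower Bound

**Theorem 3.4.** Let $m=1$ and $C\ge2$. For every $p\in(0,1/2]$ and every randomized $L$-lookahead scheduler $S$, there is a base instance on which
$$\mathrm E[S(I)-\mathrm{Opt}(I)]\ge\Omega(1)\cdot\max\Big\{\sqrt\xi\ \mathrm E|I|,\ \ \xi\ \mathrm E[\mathrm{Opt}(I)]\Big\}.$$

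We use a version of the early/late construction of [6] that tolerates noise. Put $q=\lfloor C/2\rfloor$, $\delta=1-q/C\in[1/2,2/3]$ and $\epsilon=1/100$.

**Definition 3.5 (Traps).** Let $N\ge200$ be an integer. Set $T=N$ for an *early trap* and $T=N+\delta$ for a *late trap*. An instance of $n$ jobs is such a trap if:

- **(T1)** The jobs released before $\delta$ are all released in $[0,\epsilon]$, and their number $q'$ satisfies $|q'-q|\le\epsilon C$.
- **(T2)** The number $J$ of jobs released before $T$ satisfies $|J/C-(T-\delta)|\le\epsilon$, and $n\ge2J$.
- **(T3)** We have $r_j\le\delta+\epsilon+(j/C-2)^+$ for $q'<j\le J$, and $r_j\le T+\epsilon+((j-J)/C-2)^+$ for $j>J$.

A schedule is *wrong* on an early trap if it starts no batch before $\delta$. It is wrong on a late trap if it does start one.

**Lemma 3.6.** A wrong schedule on a trap has regret at least $(n-J)/4$.

The adversary keeps the server busy for longer than $L$, using a backlog large enough to absorb the noise, and then lets the backlog drain. With probability $\Omega(\sqrt\xi)$, it drains at the right moment to form a trap. Appendices B.3 and B.4 give the proofs.

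## 4 The Poisson Batching Model

Let $m=1$, and let $I(n)$ consist of the first $n$ arrivals of a Poisson process of rate $\lambda=\rho C$. Define
$$\mathrm{gap}(L)=\inf_S\ \limsup_{n\to\infty}\frac{\mathrm E[S(I(n))-\mathrm{Opt}(I(n))]}{n},$$
where $S$ ranges over all randomized $L$-lookahead schedulers, which may know $\lambda$.

**Theorem 4.1.** For every $C\ge2$ there are constants $c_1,\dots,c_4>0$, depending only on $C$, such that for all $\rho\in[1/2,1)$ and $L\ge1$,
$$\frac{c_1}{\sqrt L}\,e^{-c_2(1-\rho)^2L}\le\mathrm{gap}(L)\le\frac{c_3}{\sqrt L}\,e^{-c_4(1-\rho)^2L}.$$

Exponential convergence thus begins at $L\approx(1-\rho)^{-2}$. For shorter windows the gap is $\Theta(L^{-1/2})$, whatever the load. The upper bound schedules short cycles optimally and runs PeakSplice on long ones. The lower bound counts the traps that the Poisson process creates. Both are proved in Appendix C.

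## 5 Conclusion

The adversarial barrier to lookahead depends on exact job counts. It disappears once the counts within a window fluctuate by more than one batch, and Theorems 3.1 and 3.4 give the rate at which it does so.

Three questions remain. Our lower bounds concern one server, and the dependence on $m$ may be improvable. Splicing uses the fact that batch time does not depend on batch size. Finally, we do not know whether the receding-horizon rule used in the experiments of [6] achieves the same guarantees.

# Appendix

## A The Adversarial Batching Model (Omitted Proofs from Section 2)

### A.1 Regularization (Lemma 2.1)

Let the state be $(i,t)$. Discard the first $i$ jobs and raise all other release times to at least $t$. In the new instance, the reference start time of job $j$ is at most $\max\{\varphi_j,\mu+j/B\}$. It therefore suffices to treat the initial state.

Among schedules that delay no job, choose one minimizing $\sum_j\sigma_j$. One exists by compactness. Say that job $u$ *waits* at time $y$ if $r_u\le y<\sigma_u$. The chosen schedule has three properties.

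- **(a)** If a job waits at $y$, every batch started at $y$ is full. Otherwise, add the job to such a batch.
- **(b)** If at least $C$ jobs wait at $y$, then $m$ batches run at $y$. Otherwise, advance to time $y$ the first batch that starts after $y$. Its jobs are the oldest waiting jobs, and no batch starts in between, so this is feasible.
- **(c)** No job waits throughout a unit interval in which no batch runs. Otherwise, serve it in that interval.

Greedy also has these properties. We show that they imply regularity.

Fix $j$, and let $Q(y)$ count the waiting jobs of index at most $j$. Let $y_1$ be the first time $y\ge r_j$ with $Q(y)<C$. If $j$ has not started by $y_1$, then by (a) it starts with the next batch. By (c), that batch starts by $y_1+2$. It remains to show $y_1\le\varphi_j+1$.

This is clear if $y_1=r_j$. Otherwise, let $[y_0,y_1)$ be the maximal interval ending at $y_1$ on which $Q\ge C$, and let $u$ be the first job released at $y_0$. At most $C+j-u$ jobs of index at most $j$ start at or after $y_0$. By (a) and (b), at least $B\lfloor y_1-y_0\rfloor$ of them start in $[y_0,y_1)$. At least $C$ of them start later. Hence $B\lfloor y_1-y_0\rfloor\le j-u$, and
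$$y_1<r_u+(j-u)/B+1\le\varphi_j+1.\qquad∎$$

### A.2 Splicing (Lemma 2.2)

Since $M_g>M_i$, some $h\in(i,g]$ has $x_h=M_g$. Put $\tau=r_h$. The inequality $x_h\ge\mu+1$ gives
$$\tau-t\ge1+(h-i)/B.$$
Keep the batches of $S$ that start at or after $\tau$, omitting jobs already served. These batches contain every job $j\ge h$. Let $i''<h$ be the number of jobs that $S$ starts before $\tau$. It remains to serve jobs $i+1,\dots,i''$, if there are any.

On each server, let $y$ be the start time of its batch of $S$ in $(\tau-1,\tau)$, or let $y=\tau-1$ if it has none. Create slots at times $y,y-1,y-2,\dots$ on that server. These do not conflict with the kept batches. Fill the slots from latest to earliest with jobs $i'',i''-1,\dots,i+1$, placing $C$ jobs in each.

Each server has at least $\lfloor\tau-t\rfloor\ge(h-i)/B$ slots at times at least $t$. Their total capacity is at least $h-i$, so no earlier slot is used.

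On each server, and hence overall, the $k$th latest slot is no earlier than the $k$th latest batch that $S$ starts before $\tau$. Every reassigned job therefore starts no earlier than in $S$, and so respects its release time. Finally, apply Lemma 2.1. ∎

### A.3 Extension (Lemma 2.3)

Put $y=\sigma_{b+1}$. Every server is free by $y+1$, so the new start times $y=t_1\le t_2\le\cdots$ satisfy $t_{k+m}=t_k+1$. This gives $\sigma_{j+B}=\sigma_j+1$.

Counting from the batch of job $b+1$, the $k$th batch of the original schedule starts no earlier than $t_k$. The new batches are full except for the last, so no job is delayed.

For $b<j\le z$, inequality (1) applied to the original schedule gives
$$\sigma_j\ge y+\Big\lfloor\frac{j-b-1}{B}\Big\rfloor>\varphi_{b+1}+\frac{j-b-1}{B}-2=\varphi_j-2\ge r_j .$$
Thus release times are respected. ∎

### A.4 The Analysis of PeakSplice (Theorem 2.5)

For $L<2$, the theorem follows from Lemma 2.1 and (1). Assume $L\ge2$.

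**Feasibility.** In an active phase, $M_j=M_e$ for all $j\in[b,z]$. The job $g$ of any later active phase has a larger value of $M$. Hence the ranges $[g,z]$ of different phases are disjoint and ordered.

We show by induction that every job $j$ in a block or a long tail starts by $\varphi_j+3$. Given this for earlier blocks, Step 1 begins in a state $(i,t)$ of lag at most $M_i+4$. By Lemma 2.1, greedy starts each job $j$ by $\varphi_j+7$. Step 2 therefore begins in a state $(i,t)$ of lag at most $M_i+8$.

For the first block of a phase, $M_i\le M_{e^-}$, since job $i$ was released before $T_k$ or belongs to an earlier range $[g,z]$. For a second block, $i=a-1$ and $M_i<M_e-9$. In both cases, the value of $M$ at the block's first job exceeds $M_i+9$.

Lemma 2.2 thus applies. It starts each job $j$ by $\varphi_j+11$, and it starts the block's jobs no later than their regular plan does. In a long tail we have $W_j>9$, so Lemma 2.3 applies. Both $\sigma_j$ and $\varphi_j$ then increase by one every $B$ jobs, which completes the induction.

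**Lookahead.** A tail job $j\le b+BH$ has $x_j<M_e-9\le x_b$. Hence
$$r_j<r_b+(j-b)/B<T_{k+2}\le T_k+L.$$
At time $T_k$ (or time $0$, if $T_k<0$), the scheduler can therefore determine whether the phase is active, whether its tail is long, and all of its blocks and plans.

When Step 1 ends in state $(i,t)$, we have $\max\{t,r_{i+1}\}\ge T_k$, since greedy would otherwise have started another batch. So Steps 2 and 3 start no batch before the plan is known.

Step 3 does not require knowing $z$ in advance. Each tail job is released by the time its batch starts, and the scheduler can then test whether it belongs to the tail.

**Cost.** Let $\sigma_j^*$ be the start times in an optimal schedule. By the choice of plans, $\sum\sigma_j\le\sum\sigma^*_j$ over each block.

Divide a long tail into consecutive groups of $B$ jobs. Since $\sigma_{j+B}=\sigma_j+1$ and $\sigma^*_{j+B}\ge\sigma^*_j+1$, the same inequality holds over every complete group. Call a job *unprotected* if it lies in no block and no complete group. By (1), each unprotected job contributes less than $12$ to the regret. There are two kinds.

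First, a job $j$ may lie in no range $[g,z]$. We claim that $a_j$ and $b_j$ are then released in different phases. Suppose both are released in phase $k$. Then $M_{e^-}+9<M_j\le M_e$, so the phase is active and $j\ge g$. If $j\le e$, then $j\le z$. If $j>e$, then $M_j=M_e$ and $b_j=b$, so again $j\le z$. This proves the claim. Over the choice of $\theta$, this case has probability at most $\min\{1,\Delta_j/H\}$.

Second, a phase with a long tail may leave unprotected the jobs in $[a,b]$ and one incomplete group. Since $b-a\le B(\Delta_e+9)$, these number at most $B(\Delta_e+10)$. Charge them equally to the at least $BH$ jobs of the tail. Every tail job $j$ has $\Delta_j=\Delta_e<H$, so it receives at most $\min\{1,\Delta_j/H\}+10/H$.

The expected regret is therefore at most $12\sum_j\big(2\min\{1,\Delta_j/H\}+10/H\big)$. Since $H\ge L/4$, the theorem follows. ∎

## B The Smoothed Batching Model (Omitted Proofs from Section 3)

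We write $\lesssim$ for inequality up to an absolute constant. For a finite set $P$ of steps, let $\mathrm{osc}(P)$ be the largest absolute value of the sum of the steps of $P$ that lie in an interval. It is subadditive under disjoint unions.

We use three standard facts. The first follows from Doob's inequality and the Bernoulli moment generating function, and the others from the Berry–Esseen theorem.

- **(P1)** If $y\ge1$ and $p|P|\le8y^2$, then $\mathrm E\exp(4\,\mathrm{osc}(P)/y)\le c_0$ for an absolute constant $c_0$.
- **(P2)** For $h\ge1$, a sum of $w$ steps lies in a given interval of length $2h$ with probability $O(h/\sqrt{pw})$.
- **(P3)** For each $A$ there is $c(A)>0$ with the following property. If $pw\ge1/c(A)$, a sum of at least $w$ steps exceeds $A\sqrt{pw}$ with probability at least $c(A)$. The same holds for its negative.

### B.1 Twin Peaks (Lemma 3.2)

Fix $A\ge1$ with $4c_0e^{-A}\le1/2$. Put $w=\lfloor d/3\rfloor$ and $\nu=\sqrt{pw}$. We may assume $\nu\ge h$ and $\nu^2\ge1/c(2A)$, since the bound is otherwise trivial. Extend the walk to $\mathbb Z$, and set $f=-\infty$ outside $\{0,\dots,n\}$.

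Consider the intervals $I_k=[kw,(k+1)w)$ that meet $\{0,\dots,n\}$. Let $E_k$ be the event that $X$ comes within $h$ of its maximum both on $I_k$ and on $[(k+3)w,\infty)$. Then $\Pr[D\ge d]\le\sum_k\Pr[E_k]$.

**Step 1: find a scale at which the noise is typical.** Fix $k$. For $i\ge0$, let
$$J_{k,i}=[kw-4^{i+1}w,\ kw+4^{i+1}w],$$
and identify this window with the set of steps inside it. Let $\iota$ be the least $i$ with $\mathrm{osc}(J_{k,i})\le A2^i\nu$.

Let $U_1$ be the set of steps from $(k+1)w$ to $(k+2)w$, and $U_2$ the set from $(k+2)w$ to $(k+3)w$. Let $P_0=J_{k,0}\setminus(U_1\cup U_2)$, and let $P_l=J_{k,l}\setminus J_{k,l-1}$ for $l\ge1$. Subadditivity gives
$$\sum_{l<i}\frac{\mathrm{osc}(J_{k,l})}{2^l\nu}\le\frac{2\,\mathrm{osc}(U_1)+2\,\mathrm{osc}(U_2)}{\nu}+\Gamma_i,\qquad\text{where }\ \Gamma_i=2\sum_{l<i}\frac{\mathrm{osc}(P_l)}{2^l\nu}.$$
Hence $\iota\ge i$ implies one of the two events
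$$F_{i,t}=\{4\,\mathrm{osc}(U_t)/\nu+\Gamma_i\ge Ai\},\qquad t=1,2.$$
By independence and (P1), $\Pr[F_{i,t}]\le c_0^{i+1}e^{-Ai}$. In particular, $\iota$ is almost surely finite.

**Step 2: separate the inside of the window from the outside.** Write $J_{k,i}=[\alpha,\beta]$, and let $u_k$ maximize $f$ on $I_k$. Let $G_{k,i}$ be the event
$$f(u_k)+2A2^i\nu\ \ge\ \max\Big\{\max_{u\le\alpha}(X_u-Z_\alpha),\ \max_{u\ge\beta}(X_u-Z_\beta)\Big\}.$$
It depends only on steps outside the window. If $E_k$ occurs and $\iota=i$, then $G_{k,i}$ occurs, because $h+\mathrm{osc}(J_{k,i})\le2A2^i\nu$.

On $E_k$, the maxima of $X$ on $I_k$ and on $[(k+3)w,\infty)$ differ by at most $h$. Given all steps outside $U_{3-t}$, this confines the sum of $U_{3-t}$ to an interval of length $2h$. The events $G_{k,i}$ and $F_{i,t}$ are independent, and neither involves $U_{3-t}$. By (P2),
$$\Pr[E_k,\ \iota=i]\lesssim\frac h\nu\,(c_0e^{-A})^i\,\Pr[G_{k,i}].\tag{2}$$

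**Step 3: sum over locations.** Suppose $G_{k,i}$ occurs and both $Z_{u_k}-Z_\alpha$ and $Z_{u_k}-Z_\beta$ exceed $2A2^i\nu$. Then every maximizer of $X$ lies in $J_{k,i}$.

These two increments are independent of each other and of $G_{k,i}$, and each has at least $4^iw$ steps. Let $u^*$ be the first maximizer of $X$. By (P3),
$$c(2A)^2\Pr[G_{k,i}]\le\Pr[u^*\in J_{k,i}].$$
Each position lies in $J_{k,i}$ for $O(4^i)$ values of $k$, so $\sum_k\Pr[G_{k,i}]\lesssim4^i$. Summing (2) gives
$$\Pr[D\ge d]\lesssim\frac h\nu\sum_{i\ge0}(4c_0e^{-A})^i\lesssim\frac{h}{\sqrt{pd}}.$$

For the second statement, condition on the steps of the given parity and absorb them into $f$. The remaining walk is constant on consecutive pairs of positions. Merge each pair, keeping the larger value of $f$. The new set of near-maximizers has diameter at least $(D-1)/2$, and the first statement applies to it. ∎

### B.2 The Smoothed Upper Bound (Theorem 3.1)

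Number the base jobs $0,\dots,\hat n-1$, with release times $\hat r_u$, and delete job $u$ if $\eta_{u+1}=1$. Put
$$f(u)=B\hat r_u-(1-p)u,\qquad X_u=f(u)+Z_u,\qquad h=9B.$$
Thus $X_u$ is $B\hat r_u$ minus the number of retained jobs before $u$. For each $v$, let $D_v$ be the diameter in Lemma 3.2 for $X_0,\dots,X_v$, and let $V_v=\max_{u\le v}X_u-X_v$. Both are independent of whether $v$ is deleted.

If $v$ is retained and becomes job $j$ of $I$, then $X_v=Bx_j+1$. The value of $X$ at a deleted job is at most its value at the next retained job. Hence $W_j=V_v/B$ and $\Delta_j\le(b_j-a_j)/B+9\le D_v/B+9$. Theorem 2.5 and (1) now give
$$\mathrm E[\text{regret}]\lesssim\sum_v\mathrm E\min\Big\{1,\frac{B+D_v}{BL}\Big\},\qquad \mathrm E[\mathrm{Opt}(I)]\gtrsim\sum_v\Big(1+\frac{\mathrm EV_v}{B}\Big).\tag{3}$$

By Lemma 3.2,
$$\mathrm E\min\Big\{1,\frac{D_v}{BL}\Big\}=\frac1{BL}\int_0^{BL}\Pr[D_v>y]\,dy\lesssim\sqrt{\frac{B}{pL}}.\tag{4}$$
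Since $\mathrm E|I|\ge\hat n/2$, this proves the first bound. The second bound is immediate from (3) when $\xi=1$. Otherwise it follows from (3) and the inequality
$$\sum_v\mathrm ED_v\lesssim\frac Bp\sum_v(B+\mathrm EV_v),\tag{5}$$
which we now prove.

Let $F(v)=\max_{u\le v}f(u)$. For powers of two $\ell\le v$, put
$$\alpha(v,\ell)=\frac{F(v)-F(v-\ell)}{\sqrt{p\ell}}.$$
Let $N(\ell,a)$ be the number of $v\ge\ell$ with $\alpha(v,\ell)\le a$.

**Old peaks require small $\alpha$.** Let $u$ be the first index within $h$ of the maximum of $X_0,\dots,X_v$, so that $D_v\le v-u$. Suppose $v-u\in[\ell,2\ell)$. The scales with $\sqrt{p\ell}<2h$ contribute $O(h^2/p)$ to $\mathrm ED_v$.

For a larger scale, let $P$ be the set of steps in $(v-2\ell,v]$. We have $X_{u'}\le X_u+h$ for all $u'\le v$, and $f(u)\le F(v-\ell)$. Hence $F(v)-F(v-\ell)\le h+\mathrm{osc}(P)$.

If $\alpha=\alpha(v,\ell)\ge1$, the odd or the even steps of $P$ must therefore have oscillation at least $\alpha\sqrt{p\ell}/4$. By (P1), each of these events has probability $O(e^{-\alpha})$. Apply Lemma 3.2 to them, or to the certain event if $\alpha<1$, and sum over $d\le2\ell$:
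$$\mathrm E\big[D_v;\ v-u\in[\ell,2\ell)\big]\lesssim\frac hp\sqrt{p\ell}\ e^{-\alpha(v,\ell)}.$$
With $a$ and $\ell$ ranging over powers of two, it follows that
$$\sum_v\mathrm ED_v\lesssim\frac{\hat nh^2}{p}+\frac hp\sum_{a\ge1}e^{-a/2}\sum_\ell\sqrt{p\ell}\ N(\ell,a).\tag{6}$$

**Passing to a smaller scale.** Put $w=\ell/(16a^2)$, so that $\sqrt{p\ell}=4a\sqrt{pw}$. The scales with $pw<1/c(2)$ contribute $O(a\hat n)$ to the inner sum of (6). For the other scales, $w$ is a power of two, and we claim that $N(\ell,a)\le2N(w,1)$.

If $\alpha(v,\ell)\le a$, monotonicity of $F$ gives
$$\sum_{v'=v-\ell+w}^{v}\big(F(v')-F(v'-w)\big)\le wa\sqrt{p\ell}=\frac\ell4\sqrt{pw}.$$
So at least $\ell/2$ of these indices $v'$ have $\alpha(v',w)\le1$. Each $v'$ arises from at most $\ell$ values of $v$, which proves the claim.

**Small $\alpha$ forces a long queue.** Suppose $\alpha(v,w)\le1$ and $pw\ge1/c(2)$. Then some fixed $u\le v-w$ has $f(u)\ge f(v)-\sqrt{pw}$. Hence $V_v\ge Z_u-Z_v-\sqrt{pw}$, and (P3) gives $\mathrm EV_v\gtrsim\sqrt{pw}$. Summing a geometric series for each $v$, over the scales with $pw\ge1/c(2)$, we obtain
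$$\sum_w\sqrt{pw}\ N(w,1)\lesssim\sum_v\mathrm EV_v.$$
The inner sum of (6) is therefore $O(a)\,(\hat n+\sum_v\mathrm EV_v)$. Summing over $a$ proves (5). ∎

### B.3 The Loss on a Trap (Lemma 3.6)

Define the lag of a batch as its start time minus $i/C$, where $i$ jobs precede it. On one server, lags are nondecreasing. A batch of $y$ jobs with lag $\mu$ satisfies
$$\sum_{j\text{ in the batch}}\Big(\sigma_j-\frac jC+\frac{C+1}{2C}\Big)=y\mu+\frac{y(C-y)}{2C}.$$
Up to a term that depends only on the instance, the flow time is thus the sum of the jobs' lags, plus a penalty in $[0,C/8]$ for each partial batch.

**A good schedule.** Use slots $t_0+k$ for $k\ge0$, where $t_0=\epsilon$ on an early trap and $t_0=\delta+\epsilon$ on a late trap. In both cases slot $N$ is at time $T+\epsilon$.

On an early trap, slot $0$ serves the first $q'$ jobs. Every other slot before $N$ serves as many of the first $J$ jobs as fit. From slot $N$ on, serve all remaining jobs, $C$ at a time. Conditions (T1) and (T3) make this feasible.

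By (T1) and (T2), at most three batches are partial, and at least $C(T-\delta-\epsilon)$ jobs precede slot $N$. Every lag is therefore at most $\delta+2\epsilon$.

**A wrong schedule.** All lags are nonnegative. The first batch that starts at or after $\delta$ has lag at least $\min\{\delta,1-q'/C\}\ge\delta-\epsilon$.

Let $\mu$ be the lag of the first batch that starts at or after $T$, and let $k$ batches precede it. We check that $\mu\ge1-\epsilon$, using $\delta\ge1/2$.

- *Early trap.* Here $\mu\ge\max\{N,\delta+k\}-\min\{J/C,k\}$. This is at least $1$ if $k<N$, and at least $2\delta-\epsilon$ if $k\ge N$.
- *Late trap.* Here $\mu\ge\max\{N+\delta,k\}-\min\{J/C,\ q'/C+k-1\}$. This is at least $2\delta-\epsilon$ if $k\le N$, and at least $1-\epsilon$ if $k>N$.

So the last $n-J$ jobs have lag at least $1-\epsilon$. Since $\delta\le2/3$ and $n-J\ge J\ge100C$, the regret is at least
$$(1/3-3\epsilon)(n-J)-3\epsilon J-2C\ge(n-J)/4.\qquad∎$$

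### B.4 The Smoothed Lower Bound (Theorem 3.4)

Let $N=\lceil A(L+C/p)\rceil$ for a large absolute constant $A$, and let $\nu=\sqrt{pN/C}$. Then $1\le\nu\le\sqrt N$ and $\nu^2=\Theta(1/\xi)$. A *stream* beginning at time $t$ releases its $v$th base job at time
$$t+\big((1-p)v/C-40\nu\big)^+.$$

Choose $T\in\{N,N+\delta\}$ uniformly. Independently, choose $K$ uniformly among the integers with $|(1-p)K/C-N|\le20\nu$. The base instance consists of:

1. $\lfloor q/(1-p)\rfloor$ jobs at time $0$;
2. a stream of $K$ jobs beginning at $\delta$;
3. a stream of $\lceil2CN/(1-p)\rceil$ jobs beginning at $T$.

The first stream ends before time $N$. The jobs whose existence depends on $K$ are released after time $\delta+N-60\nu>\delta+L$. Fix the scheduler's random bits and all deletion coins, including those for the largest possible $K$. Whether the scheduler starts a batch before $\delta$ then does not depend on $T$ or $K$.

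**The coins are good with constant probability.** Call the coins *good* if (T1) holds and, in both streams, the number retained among the first $v$ jobs is within $10\nu C$ of $(1-p)v$ for every $v$.

Each stream has at most $5CN$ jobs, so the second condition has probability at least $0.9$ by Kolmogorov's inequality. The number $q'$ is binomial with at most $C$ trials, mode $q$, and mean within $1$ of $q$. So (T1) has probability $\Omega(1)$, by Chebyshev's inequality for large $C$ and by $\Pr[q'=q]\ge1/(C+1)$ for small $C$. The two conditions are independent.

**Good coins often give a trap.** Fix good coins, and the value of $T$ for which the scheduler's choice is wrong. The $j$th retained job of a stream has base index $v$ with $(1-p)v\le j+10\nu C$, which gives (T3).

As $K$ increases, $J$ increases in steps of at most one, from below $C(N-2)$ to above $C(N+1)$. The target $C(T-\delta)$ is an integer. Hence at least $\epsilon C$ of the $O(\nu C)$ values of $K$ satisfy $|J/C-(T-\delta)|\le\epsilon$. For these values, $n-J\ge3CN/2\ge J$, so the instance is a trap.

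Regret is never negative, so Lemma 3.6 gives expected regret $\Omega(CN/\nu)$. The same bound holds for some fixed base instance.

**The cost of the optimum.** Every base instance above has $O(CN)$ jobs. The two streams occupy disjoint time intervals. Within a stream, the number of retained jobs in a time interval exceeds $C$ times its length by at most $O(\nu C)$ plus the oscillation of the stream's steps. By (P1), $\mathrm E\max_jW_j=O(\nu)$. Lemma 2.1 then gives $\mathrm E[\mathrm{Opt}(I)]=O(CN\nu)$.

The expected regret is therefore both $\Omega(\mathrm E|I|/\nu)$ and $\Omega(\mathrm E[\mathrm{Opt}(I)]/\nu^2)$. ∎

## C The Poisson Batching Model (Omitted Proofs from Section 4)

Put $\gamma=1-\rho$. In this appendix, constants may depend on $C$, and $c>0$ may change from line to line.

The reference queue is an M/D/1 queue of load $\rho$. A *cycle* begins with an arrival and ends when this queue has been idle for $12$ consecutive time units. Cycles are independent and identically distributed. A cycle contains $e^{12\lambda}$ busy periods on average, each with $1/\gamma$ jobs on average, so its mean size is $\Theta(1/\gamma)$.

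Both PeakSplice and a regular optimal schedule finish the jobs of a cycle before it ends. Any schedule restricts to a feasible schedule of each cycle. Hence $\mathrm{Opt}$ is the sum of the optima of the cycles, and every scheduler has nonnegative regret on each cycle. Also, all peaks for a job lie in its own cycle.

### C.1 The Upper Bound of Theorem 4.1

A cycle that lasts at most $L$ is entirely visible when it begins, and we run a regular optimal schedule for it. On every other cycle, we run PeakSplice. By Theorem 2.5, the expected regret is at most a constant times $\sum_j\chi_j$, where
$$\chi_j=\min\{1,(1+\Delta_j)/L\}\cdot\mathbf 1[\text{the cycle of }j\text{ lasts more than }L].$$
Truncating the input after $n$ jobs can only decrease these charges. Moreover, $r_n\le2n/\lambda$ with probability tending to one. By the Mecke formula for Poisson processes, it suffices to bound the expected charge $\chi$ of an extra job inserted at a fixed time $t$.

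Generate the other arrivals by deleting, with probability $1/2$, the points of a base Poisson process of rate $2\lambda$. Let $\mathcal E$ be determined by the base process and the deletion coins of one parity. Lemma 3.2, integrated as in (4), gives
$$\mathrm E[\chi;\ \mathcal E]\lesssim L^{-1/2}\Pr[\mathcal E].\tag{7}$$
This proves the bound when $\gamma^2L=O(1)$, so assume $\gamma^2L$ is large. If $\chi>0$, the cycle covers $[t-L/2,t]$ or $[t,t+L/2]$. Fix one of these intervals and call it $[y,y']$.

**Case 1: the reference queue is idle for less than $\gamma L/4$ in $[y,y']$.** Extend the interval backward to the start of the busy period containing $y$, if there is one. We obtain an interval $[y'-\ell,y']$ with $\ell\ge L/2$ that contains at least $C(1-\gamma/2)\ell=\lambda\ell+C\gamma\ell/2$ arrivals.

Hence, for some $\ell\ge L/2$, one of three deviations is $\Omega(\gamma\ell)$ on $[y'-\ell,y']$. The first is the excess of the base count over its mean. The other two are the excesses of the retained odd and retained even counts over their means given the base process.

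The maximal Chernoff bound, summed over dyadic ranges of $\ell$, shows that each of these three events has probability $O(e^{-c\gamma^2L})$. Each is covered by (7). This case therefore contributes $O(L^{-1/2}e^{-c\gamma^2L})$.

**Case 2: it is idle for at least $\gamma L/4$.** Starting at $y$, run a clock only while the reference queue is idle. By memorylessness, the arrivals that end idle periods form a Poisson process of rate $\lambda$ on this clock. Since the cycle does not end, each of the first $\lfloor\gamma L/52\rfloor$ clock intervals of length $13$ contains an arrival. This has probability $O(e^{-c\gamma L})$.

Since $\gamma L\ge\max\{\sqrt L,\gamma^2L\}$, this probability is also $O(L^{-1/2}e^{-c\gamma^2L})$. ∎

### C.2 The Lower Bound of Theorem 4.1

Place the first arrival of a cycle at time $0$. Condition on the earlier arrivals and on the scheduler's random bits. Let $A(t)$ count the arrivals in $[0,t]$, and put $Y(t)=t-A(t)/C$.

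From any stopping time, the time $\tau$ that $Y$ takes to rise by one is an M/D/1 busy period started with $C$ jobs. It has the Borel–Tanner law [14]: for integers $k\ge C$,
$$\Pr[\tau=k/C]=\frac Ck\,\frac{e^{-\rho k}(\rho k)^{k-C}}{(k-C)!}\gtrsim k^{-3/2}e^{-\gamma^2k}.$$
The inequality uses Stirling's formula and $-\ln\rho-\gamma\le\gamma^2$. With $L'=L+300$, summation gives
$$\Pr[L'\le\tau\le2L']\gtrsim L^{-1/2}e^{-c\gamma^2L},\qquad \mathrm E[\tau;\ \tau\ge3L']\gtrsim\gamma^{-1}e^{-c\gamma^2L}.\tag{8}$$

Consider the following sequence of events.

1. Exactly $q-1$ further jobs arrive in $(0,\epsilon]$, none in $(\epsilon,\delta)$, and $4C$ in $[\delta,\delta+\epsilon]$.
2. From time $\delta+\epsilon$, the process $Y$ takes time $\tau_1\in[L',2L']$ to rise by one. Let $t_1=\delta+\epsilon+\tau_1$, so that $-3<Y(t_1)<-5/2$.
3. Since $t_1>\delta+L$, the arrivals up to $t_1$ determine whether the scheduler starts a job of this cycle before $\delta$. Fewer than $C$ jobs arrive in $(t_1,t_1+\epsilon]$, bringing the total to $J\equiv0\pmod C$ if it does, and to $J\equiv q\pmod C$ if it does not.
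4. Put $T=J/C+\delta$, so that $3<T-t_1<5$. No job arrives in $(t_1+\epsilon,T)$, and $4C$ jobs arrive in $[T,T+\epsilon]$.
5. From time $T+\epsilon$, the process $Y$ takes time $\tau_2\ge3L'$ to rise by one.
6. No job arrives in the following $16$ time units.

Events 1, 3, 4 and 6 each have conditional probability $\Omega(1)$.

Through the end of event 5, we have $Y\le\delta+\epsilon$, so the reference queue is idle for less than one time unit in total. Its remaining workload is then at most $3$. The cycle therefore ends during event 6 and contains exactly these jobs. Let their number be $n'$.

The cycle is a trap on which the scheduler is wrong:

- Event 1 gives (T1).
- Event 3 makes $T-\delta$ an integer if the scheduler starts early, and makes $T$ an integer otherwise.
- We have $J/C=T-\delta$ and $n'-J\ge C\tau_2\ge3CL'\ge J$, which gives (T2).
- Jobs arriving in events 2 and 3 have $r_j-j/C<-2$, and those in event 5 have $r_j-j/C<\delta+\epsilon-3$. This gives (T3).

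By Lemma 3.6, the regret on the cycle is at least $C\tau_2/4$. By (8), the expected regret per cycle is $\Omega(\gamma^{-1}L^{-1/2}e^{-c\gamma^2L})$.

By the law of large numbers, the first $n$ jobs contain the first $\Omega(\gamma n)$ cycles with probability tending to one. The losses counted above are bounded by the cycle sizes, which are identically distributed and integrable. The exceptional event therefore removes only $o(n)$ from their expected sum. Dividing by $n$ gives $\mathrm{gap}(L)\gtrsim L^{-1/2}e^{-c\gamma^2L}$. ∎
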